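# A short proof that the order property gives many models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved that a sentence of $\mathbb L_{\chi^+,\omega}$ with the order property has $2^\lambda$ models in every uncountable cardinal $\lambda\ge\chi$, and stated versions for infinite tuples. We give a short proof using one self-similar family of linear orders and no invariants of orders or models. We also show that one boundary case, allowed by his statement but not covered by his proof, has to be excluded.

## 1. Introduction

Throughout, $\chi$ is infinite and $\lambda\ge\chi$ is uncountable. We fix a sentence $\psi$ and a formula $\varphi(\bar x,\bar y)$ of $\mathbb L_{\chi^+,\omega}$, in a vocabulary of size at most $\chi$. The tuples $\bar x,\bar y$ have length $\partial$, a finite or infinite cardinal. We assume the *order property*: for every cardinal $\rho$, some model of $\psi$ contains tuples $a_\alpha$ $(\alpha<\rho)$ such that $\varphi(a_\alpha,a_\beta)$ holds iff $\alpha<\beta$.

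The main theorem of [1], Theorem 0.1, asserts that $\psi$ has $2^\lambda$ non-isomorphic models of size $\lambda$ in each of four cases:

$$\text{(S1) }\partial<\aleph_0,\qquad \text{(S2) }\lambda^\partial=\lambda,\qquad \text{(S3) }\lambda>\chi+\partial^+,\qquad \text{(S4) }\lambda^{\partial^+}<2^\lambda .$$

We prove the following.

**Theorem A.** *Let $\kappa=\partial^++\aleph_0<\lambda$. Suppose that one of the following holds:*

- *(a) $\operatorname{cf}\lambda>\partial$ and $\lambda^\partial<2^\lambda$;*
- *(b) $\lambda^\kappa<2^\lambda$;*
- *(c) $\lambda>\chi$.*

*Then $\psi$ has $2^\lambda$ models of size $\lambda$ whose reducts to the vocabulary of $\varphi$ are pairwise non-isomorphic.*

Case (S1) falls under (a). For infinite $\partial$, (S3) falls under (c) and (S4) under (b). By König's theorem, (S2) falls under (a) unless $\lambda=\partial^+=2^\partial$.

The proof in [1] does not cover that boundary either: it invokes [1, Theorem 3.22], which requires $\partial^+<\lambda$. What happens there depends on whether quantified subformulas may have infinitely many free variables. Theorem A allows them.

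**Theorem B.**

1. *If every subformula of $\varphi$ beginning with a quantifier has finitely many free variables, then the conclusion of Theorem A holds for every uncountable $\lambda\ge\chi$.*
2. *Without this restriction, (S2) has a counterexample whenever $\lambda=\partial^+=2^\partial$. One can take $\chi=\lambda$, or $\chi=\aleph_0$ if $\partial=\aleph_0$.*

Thus, on the narrow reading, we prove all of Shelah's statement. On the wide reading, we prove it for every pair $(\partial,\lambda)$ for which it is true.

**Previous proofs.** The first-order theorem is due to Shelah [2], [3, Ch. VIII]. Grossberg and Shelah [4] treated infinitary sentences with $\lambda>\chi$. The simplest proof of the general theorem that I know is that of [1, §3]. Farah and Shelah [5] give a streamlined account of its method for finite tuples.

That proof defines a hierarchy of invariants of linear orders, then invariants of tuples over sets, and then invariants of models. The last have three definitions, depending on $\operatorname{cf}\lambda$, each with its own orders. Infinite tuples require further invariants and an analysis in eight cases [1, 3.26–3.28]. Moreover, the result invoked for (S3), namely [1, 3.25(1)], also assumes $\lambda>\chi^\partial$ or $\lambda^\partial<2^\lambda$.

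**What is new.** One family of orders serves for all cases. Every level of an order repeats the same rule, so two applications of a comparison lemma replace the invariants. Sections 2–4 prove (a) and (b), and hence the whole theorem for finite tuples. Section 5 replaces the eight cases by an argument with two automorphisms, which needs no cardinal arithmetic. Section 6 proves Theorem B and is not needed for Theorem A.

**What is borrowed.** Section 2 is the standard Ehrenfeucht–Mostowski construction, following Morley [6]. The coding by coinitialities at stationary sets, the comparison of mutually cofinal chains, and the idea of counting by naming parameters all come from [1]. We prove everything we use, apart from textbook set theory [7], notably the Erdős–Rado theorem and Solovay's theorem that a stationary subset of a regular uncountable $\mu$ splits into $\mu$ stationary sets.

## 2. Ehrenfeucht–Mostowski models

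Replace $\chi$ by $\chi+\partial$. This does not affect the hypotheses of Theorem A.

**Lemma 1.** *There is a larger vocabulary $\tau^+$ of size at most $\chi$, containing a $\partial$-tuple $\bar F$ of unary function symbols, with the following property. For each infinite linear order $I$ there is a $\tau^+$-structure $M^+(I)$, generated by distinct elements $e_s$ $(s\in I)$, such that:*

1. *$M^+(I)\models\psi$, and the tuples $a_s=\bar F(e_s)$ satisfy $\varphi(a_s,a_t)$ iff $s<t$;*
2. *for every increasing partial map $p$ of $I$, the map $e_s\mapsto e_{p(s)}$ extends to an isomorphism between the generated substructures.*

*Proof.* Put $\theta(u,v)=\varphi(\bar F(u),\bar F(v))$. A *sample* is a model of $\psi$ with functions $\bar F$ and a sequence of elements $e_\alpha$ such that $\theta(e_\alpha,e_\beta)$ iff $\alpha<\beta$. The order property gives arbitrarily long samples, since a model with a very long chain has many elements.

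The formulas $\psi$ and $\theta$ have at most $\chi$ subformulas, each with finitely many free variables. Write $\forall$ as $\neg\exists\neg$. Expand the samples by a predicate naming each subformula and by Skolem functions for the existential ones.

There are at most $2^\chi$ complete quantifier-free $n$-types. By Erdős–Rado, we can therefore choose such types $p_1,p_2,\dots$ successively so that, for each $n$, there are arbitrarily long samples in which all increasing $k$-tuples of the $e_\alpha$ realize $p_k$, for all $k\le n$.

Let $M^+(I)$ be generated by elements $e_s$ whose increasing $n$-tuples realize $p_n$. Then (2) is immediate. Every finitely generated substructure embeds in a sample. By induction on subformulas, using the Skolem functions, the new predicates keep their intended meanings. This gives (1). ∎

Let $M(I)$ be the reduct to the vocabulary of $\varphi$. It has size $\lambda$ if $I$ does. On $\partial$-tuples define
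$$b\prec c\iff \varphi(b,c)\wedge\neg\varphi(c,b).$$
This relation is asymmetric but need not be transitive. We identify $s\in I$ with $a_s$, so that $\prec$ extends the order of $I$.

For each element $m$, fix a finite set $\operatorname{supp}_I(m)\subseteq I$ indexing generators from which $m$ is obtained. The support of a set or tuple is the union of the supports of its members. Call a set *small* if it has size $<\kappa$. Every $\partial$-tuple has small support.

An *interval* is a nonempty convex set without endpoints.

**Lemma 2.** *Let $I$ be dense, let $b\in M(I)^\partial$, and let $E$ be an interval missing $\operatorname{supp}_I(b)$. Then the truth values of $s\prec b$ and of $b\prec s$ are constant for $s\in E$.*

*Proof.* Fix $s,t\in E$. Consider the maps $\mathrm{id}_{I\setminus E}\cup p$, where $p$ is a finite increasing partial map of $E$ with $p(s)=t$. They induce a back-and-forth system on $M(I)$ whose members fix $b$ and send $a_s$ to $a_t$. By induction on formulas, each member preserves all $\mathbb L_{\infty,\omega}$-formulas, with any number of parameters from its domain. ∎

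## 3. The orders

If $\lambda$ is regular, use the single index $0$, and put $\nu_0=\kappa$ and $\mu_0=\lambda$. If $\lambda$ is singular, use indices $i<\operatorname{cf}\lambda$, and choose regular cardinals with supremum $\lambda$ such that
$$\kappa+\operatorname{cf}\lambda<\nu_i<\mu_i<\nu_j\qquad(i<j).$$
For each $i$, split $\{\delta:\nu_i<\delta<\mu_i,\ \operatorname{cf}\delta=\kappa\}$ into disjoint stationary subsets of $\mu_i$, named $S_{ij}$ (for indices $j\ge i$) and $T_{i\xi}$ (for $\xi<\mu_i$).

Let $X\subseteq\lambda$. For $\alpha<\lambda$, take the least $i$ with $\alpha<\mu_i$ and put
$$
f_X(\alpha)=\begin{cases}
\mu_j&\text{if }\alpha\in S_{ij},\\
\nu_i&\text{if }\alpha\in T_{i\xi}\text{ with }\xi\in X,\\
\mu_i&\text{otherwise.}
\end{cases}
$$
The order $I^X=\Lambda(\mu_0)$ is obtained by unfolding the rule
$$\Lambda(\mu)=\mathbb Q+\sum_{\alpha<\mu}\Lambda(f_X(\alpha))^*,$$
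where $*$ reverses an order.

Formally, a *node* is a finite sequence $\eta=(\alpha_1,\dots,\alpha_n)$ with $\alpha_1<\mu_0$ and $\alpha_{k+1}<f_X(\alpha_k)$. The points of $I^X$ are the pairs $(\eta,q)$ with $q\in\mathbb Q$. The *block* $K$ of $\eta$ consists of the points whose node extends $\eta$. Its *width* $w(K)$ is $f_X(\alpha_n)$, or $\mu_0$ if $n=0$. It is the union of the pieces
$$\{\eta\}\times\mathbb Q,\quad K_0,\quad K_1,\quad\dots,\quad K_\alpha,\quad\dots\qquad(\alpha<w(K)),$$
where $K_\alpha$ is the block of $\eta^\frown\alpha$. Arrange these pieces *rightward* if $n$ is even and *leftward* if $n$ is odd, and give each copy of $\mathbb Q$ its usual order. Two points are compared in the smallest block containing both.

The result is a dense order of size $\lambda$, and **$w(K_\alpha)=f_X(\alpha)$ in every block $K$.**

We write $K_{<\delta}$, $K_{[\gamma,\delta)}$ and $K_{\ge\gamma}$ for the corresponding unions of the $K_\alpha$. The nonempty sets $K_{\ge\gamma}$ are the *tails* of $K$. "Cofinal" always refers to the direction of the block.

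Suppose $\delta<w(K)$ has cofinality $\kappa$. We call the cut between $K_{<\delta}$ and $K_\delta$ a *gap*. Since directions alternate, the tails of $K_\delta$ face this cut. Its *neighbourhoods* are the intervals
$$K_{[\gamma,\delta)}\cup(\text{a tail of }K_\delta),\qquad\gamma<\delta.$$
All widths are regular and at least $\kappa$. Hence:

$$\text{Given a small set, every gap has a neighbourhood missing it.}\tag{G}$$

## 4. Proof of (a) and (b)

Suppose $M(I^X)$ and $M(I^Y)$ have been identified with one structure $M$. Then both orders are $\prec$-chains in $M^\partial$. Let $K\subseteq I^X$ and $L\subseteq I^Y$ be blocks with the same direction. For these blocks, *precedes* means $\prec$ if they are rightward and $\succ$ if they are leftward. For sets it is meant elementwise.

Call $K$ and $L$ *interlaced* if every point in some tail of $K$ precedes a tail of $L$, and vice versa.

**Lemma 3.**

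1. *Let $\delta<w(K)$ and $\varepsilon<w(L)$ have cofinality $\kappa$. Suppose that, in the direction of $K$ and $L$, a cofinal subset of $K_{<\delta}$ precedes a tail of $L_\varepsilon$, and a cofinal subset of $L_{<\varepsilon}$ precedes a tail of $K_\delta$. Then $K_\delta$ and $L_\varepsilon$ are interlaced.*
2. *Interlaced blocks $K,L$ have the same width. If it exceeds $\kappa$, then $K_\delta$ and $L_\delta$ are interlaced for all $\delta$ of cofinality $\kappa$ in some club.*

*Proof.* By symmetry, let $K,L$ be rightward.

(1) Take $t$ in the given tail of $L_\varepsilon$. Then $s\prec t$ for cofinally many $s\in K_{<\delta}$. By (G) and Lemma 2, $s\prec t$ for all $s$ in a tail of $K_\delta$. So $t$ precedes this tail in the leftward direction. The other half is symmetric.

(2) Suppose $w(K)<w(L)$. By regularity, a suitable cofinal subset of $K$ of size $w(K)$ precedes a single tail of $L$. But some point of that tail precedes a tail of $K$, contradicting asymmetry. By symmetry, the widths are equal.

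Choose $s_\alpha\in K_\alpha$ and $t_\alpha\in L_\alpha$. There is a function $h$ such that, for all sufficiently large $\alpha$, the point $s_\alpha$ precedes $L_{\ge h(\alpha)}$ and $t_\alpha$ precedes $K_{\ge h(\alpha)}$. Apply (1) at any sufficiently large $\delta$ of cofinality $\kappa$ that is closed under $h$. ∎

**Lemma 4.** *If $K$ and $L$ are interlaced and $w(K)=\mu_i$ for some $i$, then $X=Y$.*

*Proof.* Given $\xi<\lambda$, choose $j\ge i$ with $\xi<\mu_j$. By Lemma 3(2), $K_\delta$ and $L_\delta$ are interlaced for some $\delta\in S_{ij}$. They have width $\mu_j$, so $(K_\delta)_\varepsilon$ and $(L_\delta)_\varepsilon$ are interlaced for some $\varepsilon\in T_{j\xi}$. Comparing widths gives $f_X(\varepsilon)=f_Y(\varepsilon)$. Thus $\xi\in X$ iff $\xi\in Y$. ∎

Now fix $M$, and for every $X$ with $M(I^X)\cong M$ fix an identification. We assign to each such $X$ a *code* that determines it. There will be at most $\lambda^\partial$ codes in case (a) and at most $\lambda^\kappa$ in case (b). This bound is below $2^\lambda$ and independent of $M$, so the models $M(I^X)$ have $2^\lambda$ isomorphism types.

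**Case (b).** Fix $\delta\in S_{00}$. Code $X$ by a cofinal subset of $I^X_{<\delta}$ of size $\kappa$, regarded as a subset of $M^\partial$. If $X$ and $Y$ have the same code, Lemma 3(1) shows that $I^X_\delta$ and $I^Y_\delta$ are interlaced. So $X=Y$ by Lemma 4.

**Case (a).** Write $M$ as an increasing union of sets $M_\gamma$ $(\gamma<\operatorname{cf}\lambda)$ of size $<\lambda$. Since $\operatorname{cf}\lambda>\partial$, every tuple lies in some $M_\gamma^\partial$. For each $X$ there are $\gamma$, $j$ and $\delta\in S_{0j}$ such that
$$|M_\gamma|<\mu_j\quad\text{and}\quad A^X:=I^X_{<\delta}\cap M_\gamma^\partial\ \text{ is cofinal in }I^X_{<\delta}.$$
To see this, choose points $s_\alpha\in I^X_\alpha$ for $\alpha<\mu_0$. If $\lambda$ is regular, take any $\delta\in S_{00}$ and then $\gamma$ large enough. If $\lambda$ is singular, some $M_\gamma^\partial$ contains $s_\alpha$ for unboundedly many $\alpha$, because $\mu_0>\operatorname{cf}\lambda$. Take $\mu_j>|M_\gamma|$, and let $\delta\in S_{0j}$ be a limit of these $\alpha$.

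The block $I^X_\delta$ has width $\mu_j$, so it has a tail $B^X$ missing the support of $M_\gamma$. Choose $c\in B^X$, and code $X$ by $(\gamma,c)$.

Suppose $Y$ has the same code. Every member of $A^X$ lies in $M_\gamma^\partial$ and precedes $c\in B^Y$. By Lemma 2, $A^X$ precedes all of $B^Y$. Symmetrically, $A^Y$ precedes $B^X$. Lemmas 3(1) and 4 give $X=Y$. ∎

## 5. Proof of (c)

By (a), we may assume that $\partial$ is infinite, so countable sets are small. We show that the models $M(I^X)$ are pairwise non-isomorphic.

Suppose instead that $\xi\in X\setminus Y$ and that $M(I)$ and $M(J)$ are identified, where $I=I^X$ and $J=I^Y$. We shall use automorphisms of $J$ to reverse an inequality of $I$.

Fix $i$ with $\mu:=\mu_i>\chi,\xi$. Let $K=(I_\alpha)_\beta$ for some $\alpha\in S_{0i}$ and $\beta\in S_{ii}$. This is a rightward block of width $\mu$ whose right end is a gap. Fix a set $U$ of size $\kappa$ that is coinitial in the part of $I$ to the right of $K$.

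Take a continuous increasing chain $(N_\gamma)_{\gamma<\mu}$ of elementary submodels of a large $H(\Theta)$, each of size $<\mu$, with $N_\gamma\in N_{\gamma+1}$. Let $N_0$ have as elements the objects fixed so far, all $\tau^+$-terms, and all points of $\operatorname{supp}_J(U)$. Choose $\delta\in T_{i\xi}$ with $N_\delta\cap\mu=\delta$, and put $N=N_\delta$. Then
$$f_X(\delta)=\nu_i<\mu=f_Y(\delta).$$
Every member of $N$ of size $<\mu$ is a subset of $N$. A point of $I$ or $J$ lies in $N$ iff all entries of its node do.

**Step 1: the holes of $N$ in $J$.** Given a point of $J\setminus N$, let $\alpha$ be the first entry of its node outside $N$, and let $L$ be the block of the preceding entries. Let $[\beta,\zeta)$ be the maximal convex set of ordinals that contains $\alpha$ and misses $N$. Then $\zeta\in N$, $\zeta\le w(L)$ and $\beta=\sup(N\cap\zeta)$. Call $C=L_{[\beta,\zeta)}$ a *hole*. The holes partition $J\setminus N$.

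We have $\operatorname{cf}\zeta\ge\mu$, since otherwise $N\cap\zeta$ would be cofinal in $\zeta$. If $\zeta=\mu$ then $\beta=\delta$, and otherwise $\beta>\mu$. In both cases $f_Y(\beta)\ge\mu$. The two ends of $C$ have cofinalities $f_Y(\beta)$ and $\operatorname{cf}\zeta$. Therefore:

$$\text{Every subset of }C\text{ of size }<\mu\text{ is bounded on both sides in }C.\tag{H}$$

For $\gamma<\delta$, the ordinal $\sup(N_\gamma\cap\zeta)$ belongs to $N_{\gamma+1}\cap\zeta$. These ordinals therefore increase strictly to $\beta$, and $\operatorname{cf}\beta=\kappa$. So the cut between $L_{<\beta}$ and $L_\beta$ is a gap, which we call the *mouth* of $C$.

Some neighbourhood of the mouth misses $N_0$. Every neighbourhood contains a countable interval included in $N$, namely the copy of $\mathbb Q$ at the node of $L_\gamma$ for large $\gamma\in N\cap\beta$. Since $N$ accumulates at the mouth on the side opposite $C$, distinct holes have distinct mouths.

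**Step 2: choosing four points of $I$.** Let $B$ be a subset of $K_\delta$ of size $\nu_i$ meeting every tail of $K_\delta$. Fix $a\in B$ and put $A=\operatorname{supp}_J(a)$. From now on, $C$ ranges over the holes meeting $A$. They form a small family.

Choose pairwise disjoint neighbourhoods $E_C$ of their mouths such that
$$E_C\text{ misses }N_0\cup A,\qquad E_C\cap C\text{ misses }\operatorname{supp}_J(B).$$
This is possible by (G) and Step 1. For disjointness, pick a point between each two mouths and avoid this small set. Choose a countable interval $Q_C$ bounded in $E_C\cap C$.

Express each entry of $a$ as a term in the generators of $M^+(J)$ indexed by $A$. Let $P$ be the set of all values of these $\partial$ terms at generators indexed by
$$(A\cap N)\cup\bigcup_C Q_C .$$
The set $P$ is small. By (G), we can choose $r\in K_{<\delta}\cap N$ and $s\in B$ such that

$$r\text{ and }s\text{ lie in an interval of }I\text{ missing }\operatorname{supp}_I(P).\tag{1}$$

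Shrink each $E_C$, on the side outside $C$ only, so that it misses the small set $\operatorname{supp}_J(s)$. Choose a countable interval $Q'_C\subseteq E_C\cap N$. Define $P'$ like $P$, with $Q'_C$ in place of $Q_C$.

Then $P'$ and $\operatorname{supp}_I(P')$ are small subsets of $N$. So this support misses $K_{\ge\delta}$ and, by (G), a neighbourhood of the right end of $K$. Hence we can choose $u\in U$ such that

$$s\text{ and }u\text{ lie in an interval of }I\text{ missing }\operatorname{supp}_I(P').\tag{2}$$

Note that $r\prec a\prec u$.

**Step 3: two automorphisms.** Cardinalities play no further role. Pass to a generic extension in which $J$ is countable; it suffices to reach a contradiction there. Satisfaction of $\mathbb L_{\infty,\omega}$-formulas is absolute, by induction on formulas. Lemma 1(2) depends only on finite partial maps, so it persists. Consequently Lemma 2 holds for the new tuples as well.

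Every interval of $J$ is now isomorphic to $\mathbb Q$. So a bounded subset of an interval can be moved into any subinterval by an automorphism of that interval. By (H) and the choice of $Q_C$, there are automorphisms $g,h$ of $J$ such that:

- $g$ maps each $A\cap C$ into $Q_C$ and is the identity outside the holes $C$;
- $h$ maps each $Q_C$ into $Q'_C$ and is the identity outside the intervals $E_C$.

They induce automorphisms of $M(J)=M(I)$. Both fix $A\cap N$ pointwise, so $g(a)\in P^\partial$ and $hg(a)\in(P')^\partial$. Looking at $J$-supports, we see that $g$ fixes $r$, that $h$ fixes $s$, and that both fix $u$. Hence
$$
r\prec a\ \Longrightarrow\ r\prec g(a)\ \overset{(1)}{\Longrightarrow}\ s\prec g(a)\ \Longrightarrow\ s\prec hg(a)\ \overset{(2)}{\Longrightarrow}\ u\prec hg(a)\ \Longrightarrow\ u\prec a,
$$
where the marked implications use Lemma 2. This contradicts $a\prec u$, and Theorem A is proved. ∎

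## 6. The boundary case

### Proof of Theorem B(1)

Here $\varphi$ is an infinitary Boolean combination of formulas $\varphi_k(\bar x,\bar y)$, each with finitely many free variables. In the models constructed in Lemma 1, the truth of $\varphi_k(a_s,a_t)$ for $s\ne t$ is determined by the type $p_2$. It therefore depends only on whether $s<t$.

Since $\varphi$ distinguishes $s<t$ from $t<s$, some $\varphi_k$ does too. Then $\varphi_k(\bar x,\bar y)\wedge\neg\varphi_k(\bar y,\bar x)$, or its converse, has the order property on finite subtuples. Apply Theorem A(a). ∎

### Proof of Theorem B(2)

The example is a pared-down variant of those of Hart–Shelah [8] and Shelah–Villaveces [9]. The group $G$ is taken from [9], and the decomposition of $f$ below follows Sierpiński's classical decomposition of $\omega_1^3$.

Let $D$ be the set of finite subsets of $\partial$. If $\partial=\aleph_0$, use only the finite initial segments. Put
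$$G=\{g\in\mathbb F_2^D:\ \exists d_0\in D\ \forall d\supseteq d_0\ \ g(d)=0\}.$$
This group does not contain the constant function $1$. Its size $\chi$ is $2^\partial$ if $\partial$ is uncountable, and $\aleph_0$ otherwise.

For a set $X$, let $H$ be the group of finitely supported functions $X\to\mathbb F_2$. For $f:X^2\times D\to\mathbb F_2$, define a structure $M_f$ with four sorts: $X$, two copies $U,V$ of $X\times D\times H$, and $W=X^2\times G$. It carries:

- the projections to $X$, and a predicate for each value of the $D$-coordinate;
- a binary operation adding the indicator function of a point of $X$ to the $H$-coordinate;
- for each $g\in G$, a unary operation adding $g$ to the $G$-coordinate;
- the relation $R\subseteq U\times V\times W$ consisting of the triples $\big((x,d,p),(y,d,q),(x,y,g)\big)$ with
$$p(y)+q(x)+g(d)=f(x,y,d).$$

Let $\psi$ say the following. The sorts $U,V$ are fibred over $X\times D$, and $W$ over $X^2$. The operations give simply transitive actions of $H$ or $G$ on the fibres. The relation $R$ holds only between fibres over matching indices $(x,d),(y,d),(x,y)$. Acting on such a triple by $(p,q,g)$ changes the truth value of $R$ exactly when $p(y)+q(x)+g(d)=1$.

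Quantification over $H$ amounts to quantification over finite tuples from $X$, so $\psi\in\mathbb L_{\chi^+,\omega}$. Choosing an origin in each fibre shows that its models are, up to isomorphism, exactly the $M_f$.

*The order property.* Let $X$ be any cardinal, and put $f(x,y,d)=0$ iff $x<y$. Let $a_x$ list the elements $(x,d,0)$ of $U$ and of $V$, for $d\in D$. The formula
$$\varphi(\bar u\bar v,\bar u'\bar v')=\exists z\bigwedge_{d\in D}R(u_d,v'_d,z)$$
holds of $(a_x,a_y)$ iff $f(x,y,\cdot)\in G$, that is, iff $x<y$.

*Few models.* Moving the origins adds to $f$ an arbitrary function of the form
$$p_{x,d}(y)+q_{y,d}(x)+g_{x,y}(d),\qquad p_{x,d},\,q_{y,d}\in H,\quad g_{x,y}\in G .$$
If $X$ is a cardinal at most $\partial^+$, then every $f$ has this form. Indeed, choose injections $e_x:x+1\to\partial$ for $x\in X$. Put
$$p_{x,d}(y)=f(x,y,d)\ \text{ if }y\le x\text{ and }e_x(y)\in d,$$
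$$q_{y,d}(x)=f(x,y,d)\ \text{ if }x<y\text{ and }e_y(x)\in d,$$
and let all other values be $0$. These functions have finite support. The remainder $g_{x,y}(d)$ vanishes whenever $d$ contains $e_{\max(x,y)}(\min(x,y))$, so $g_{x,y}\in G$.

Thus a model of size $\partial^+$ is determined up to isomorphism by $|X|$. If $\lambda=\partial^+=2^\partial$, then $\lambda^\partial=\lambda\ge\chi$, yet $\psi$ has at most $\lambda$ models of size $\lambda$. ∎

For $\partial=\aleph_0$, this gives in ZFC an $\aleph_1$-categorical sentence of $\mathbb L_{\omega_1,\omega}$ with the order property for $\omega$-tuples. So the hypothesis $\lambda>\kappa$ cannot be dropped from (c) either. For uncountable $\partial$, I do not know whether a boundary counterexample exists with $\chi=\partial$ in place of $\chi=2^\partial$.
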